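\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
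\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On Mori dream blow-ups at very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow-up of a normal complex projective variety $Y$ of
dimension $n$ at a very general point. We prove that if the Cox ring
of $X$ is finitely generated, then every non-zero rational $n$-form
on $Y$ has a big polar divisor. We deduce that a smooth complete
intersection of dimension $n\geq 3$ stays a Mori dream space after
blowing up one very general point exactly when it is Fano, and after
blowing up two exactly when its index is at least $n/2$. In both
cases we give a presentation of the Cox ring. We also solve the
one-point problem for all smooth threefolds of Picard number one.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y$ be a normal complex projective variety and let $X$ be its
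blow-up at finitely many points. A basic problem, which goes back to
Nagata~\cite{Na}, is to decide whether $X$ is a \emph{Mori dream
space}, that is, whether its class group and its Cox ring are
finitely generated. Hausen, Laface, Tironi and Ugaglia~\cite{HLTU}
solved it for three collinear points of a cubic hypersurface. There
$X$ carries an elliptic fibration, and the only obstruction is an
infinite Mordell--Weil group. Results of this kind are now instances
of the cone conjecture, which Xu~\cite{Xu} proves for rationally
connected klt Calabi--Yau pairs, assuming the existence of good
minimal models. Outside the Calabi--Yau setting there may be no
fibration and no group to work with. Our main result is an
obstruction which needs neither, and which applies in every
dimension.

\begin{introthm}\label{A}
Let $Y$ be a normal projective variety of dimension $n\geq 2$ and let
$p$ be a very general point of $Y$. If the blow-up of $Y$ at $p$ is a
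Mori dream space, then the polar divisor of every non-zero rational
$n$-form on $Y$ is big.
\end{introthm}

The same holds for weighted blow-ups, and for every birational
morphism which contracts a divisor to $p$ (Theorem~\ref{main}). Thus
one very general point destroys finite generation whenever $Y$ has
positive geometric genus, or has a fibration whose fibers have
positive geometric genus, or has an effective anticanonical divisor
which is not big. Since poles are allowed, the theorem also applies
to rationally connected varieties. In the following cases it leads to
an exact answer. We write $X_r$ for the blow-up of $Y$ at $r$ very
general points.

\begin{introthm}\label{B}
Let $Y$ be a smooth complete intersection of dimension $n\geq 3$ in
projective space, defined by equations of degree at least two, and
write $\Osh_Y(-K_Y)=\Osh_Y(\iota)$. Then:
\begin{enumerate}
\item $X_1$ is a Mori dream space if and only if $\iota\geq 1$;
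\item $X_2$ is a Mori dream space if and only if $2\iota\geq n$;
\item if $3\iota\leq 2n-2$, or if $Y$ is a hypersurface and
$5\iota\leq 4n-4$, then $X_r$ is not a Mori dream space for any
$r\geq 3$.
\end{enumerate}
The finitely generated Cox rings in \textup{(1)} and \textup{(2)} are
the complete intersections described in Theorem~\ref{cox}.
\end{introthm}

\begin{introthm}\label{C}
Let $Y$ be a smooth projective threefold of Picard number one. Then
$X_1$ is a Mori dream space if and only if $Y$ is Fano and is not a
del Pezzo threefold of degree one.
\end{introthm}

For projective space the corresponding classification is due to
Mukai~\cite{Muk} and Castravet--Tevelev~\cite{CT}. The blow-up at one
general point has been studied mostly for toric varieties;
see~\cite{GNW,GK} and the survey~\cite{Ca}. Massarenti and
Rischter~\cite{MR} classify weak Fano blow-ups of prime Fano
varieties, which are Mori dream spaces by~\cite{BCHM}. For arbitrary
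smooth $Y$, recent work on multipoint Seshadri constants shows that
the nef cone of $X_r$ is not polyhedral when $r$ is large enough in
terms of $Y$~\cite{Max}. Theorem~\ref{A} concerns instead the first
point. For a general hypersurface, the ``if'' part of
Theorem~\ref{B}(1) is a case of a result of Herrera, Laface and
Ugaglia~\cite[Corollary~3]{HLU}, which extends work of
Ottem~\cite{Ot}. Our presentations follow the same pattern, and the
extra generators are versions of the hypertangent divisors of
Pukhlikov~\cite{Pu}.

The model for Theorem~\ref{A} is the example of Rees~\cite{Re}, where
a point of infinite order on an elliptic curve prevents finite
generation. To do without the group law we combine two classical
ideas. The first is the observation of Cowsik~\cite{Co} that a curve
with Noetherian symbolic Rees algebra is locally a set-theoretic
complete intersection. The second is Mumford's use of traces of
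holomorphic forms along families of zero-cycles~\cite{Mum}.

In Section~1 we attach a cone to a form with non-big polar divisor
and show that its very general ruling is not a set-theoretic complete
intersection. In Section~2 we deduce Theorem~\ref{A} and some first
consequences. In Section~3 we compute the Cox rings, and in Section~4
we prove Theorems~\ref{B} and~\ref{C} and list the cases which remain
open.

\section{Cones and differential forms}

Let $Y$ be a normal complex projective variety of dimension
$n\geq 2$. A Weil divisor $D$ of $Y$ is \emph{big} if
$H^0(Y,mD-H)\neq 0$ for some $m>0$ and some ample divisor $H$. In
particular the zero divisor is not big.

\begin{definition}\label{vg}
Fix a countable algebraically closed subfield $\kk\subset\cc$ over
which $Y$ is defined. The points $p_1,\dots,p_r$ of $Y$ are
\emph{very general} if $(p_1,\dots,p_r)$ lies on no proper closed
subset of $Y^r$ defined over $\kk$.
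\end{definition}

If this is the case, then $p_r$ is a very general point of the
blow-up at $p_1,\dots,p_{r-1}$, with respect to the algebraic closure
of $\kk(p_1,\dots,p_{r-1})$.

\begin{construction}\label{cone}
Let $D$ be an effective divisor of $Y$ which is not big, and let
$\omega$ be a non-zero rational $n$-form with
$\operatorname{div}(\omega)+D\geq 0$. Let $H$ be an effective very
ample divisor, defined by a section $t$. We assume that these data
are defined over $\kk$. Put
\[
 U=Y\setminus\Supp D,
 \qquad
 R=\bigoplus_{a\in\zz}R_a,
 \qquad
 R_a=H^0(U,\Osh(aH)).
\]
Since $D$ is not big, $R_a=0$ for $a<0$. Let $\pi\colon\widehat U\to U$
be the $\cc^*$-bundle associated with $H$. It is a normal
quasi-affine variety whose ring of regular functions is $R$.

Suppose that $R$ is finitely generated. Then $V=\Spec R$ is a normal
affine variety of dimension $n+1$, defined over $\kk$, and
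$\widehat U$ is an open subset of $V$. Its complement has codimension
at least two, because $\widehat U$ and $V$ have the same regular
functions.

If $\tau$ is a local fiber coordinate of $\pi$, then
\[
 \Theta=\pi^*\omega\wedge\frac{d\tau}{\tau}
\]
does not depend on $\tau$, since $\omega$ has top degree. This form
is regular on the smooth locus of $\widehat U$, and therefore on the
smooth locus of $V$.

Let $P$ be the set of smooth points of $U$ where $t\neq 0$. As $R$ is
non-negatively graded, there is a morphism
\[
 \varphi\colon P\times\cc\to V,
 \qquad
 s(\varphi(q,\tau))=\frac{s}{t^a}(q)\,\tau^a
 \quad\text{for }s\in R_a.
\]
It maps $P\times\cc^*$ isomorphically onto $\pi^{-1}(P)$, and
\begin{equation}\label{pullback}
 t\circ\varphi=\tau,
 \qquad
 \varphi^*\Theta=\omega\wedge\frac{d\tau}{\tau}
 \quad\text{on }P\times\cc^*.
\end{equation}
We call $L_q=\varphi(\{q\}\times\cc)$ the \emph{ruling} over $q$ and
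$o_q=\varphi(q,0)$ its \emph{origin}. The ruling is a closed curve of
$V$, and $t$ maps it isomorphically onto $\cc$.
\end{construction}

We will use two facts from complex analysis. First, if $\Psi$ is a
finite map between complex manifolds of the same dimension, then the
trace $\Psi_*\alpha$ of a holomorphic $k$-form $\alpha$ is
holomorphic, since it is a $\bar\partial$-closed current of type
$(k,0)$. Second, let $f$ be a holomorphic map of complex manifolds
whose fibers all have the expected dimension. Then the integral of a
smooth compactly supported form over $f^{-1}(\lambda)$, counted with
multiplicities, is a continuous function of $\lambda$;
see~\cite{St} or~\cite[\S3.3]{Ki}.

\begin{proposition}\label{stci}
In the setting of Construction~\ref{cone}, let $p$ be a very general
point of $Y$. Then there are no functions $f_1,\dots,f_n\in R$ whose
common zero set agrees with $L_p$ in a Zariski neighborhood of $o_p$.
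\end{proposition}

\begin{proof}
Assume that such functions exist. We first let them move with the
point. For a finite dimensional subspace $W\subset R$ defined over
$\kk$, consider the set $\Sigma$ of all
$(q,f_1,\dots,f_n,g)\in P\times W^{n+1}$ such that
\[
 g(o_q)\neq 0,
 \qquad
 \{f_1=\dots=f_n=0,\ g\neq 0\}=L_q\cap\{g\neq 0\}.
\]
This set is constructible and defined over $\kk$. For a suitable $W$
its projection to $P$ contains $p$, so the projection is dominant.
By generic smoothness it has a holomorphic section over an open ball
$B\subset P$. Fix $q_0\in B$. We obtain a holomorphic map
$f\colon V\times B\to\cc^n$ whose zero set, near the point
$(o_{q_0},q_0)$, is
\[
 \{(y,q): y\in L_q\}=\{(\varphi(q,\tau),q): q\in B,\ \tau\in\cc\}.
\]

Now consider the map
\[
 \Psi\colon V\times B\to\cc^n\times\cc\times B,
 \qquad
 (y,q)\mapsto(f(y,q),\,t(y),\,q).
\]
Source and target have dimension $2n+1$, and $(o_{q_0},q_0)$ is
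isolated in its fiber. After shrinking $B$, we can therefore find a
neighborhood $N$ of this point, a ball $\Lambda\subset\cc^n$ and a
disc $\Delta\subset\cc$, both centered at zero, such that
\[
 \Psi\colon N\to\Lambda\times\Delta\times B
\]
is finite and surjective. Write $Z_\lambda=N\cap f^{-1}(\lambda)$.
For $N$ small enough,
\begin{equation}\label{zero}
 Z_0=\{(\varphi(q,\tau),q): (\tau,q)\in\Delta\times B\}.
\end{equation}

Pull $\Theta$ back to the smooth locus of $N$ and let
$\eta=\Psi_*\Theta$. This $(n+1)$-form is holomorphic outside the
image of the singular locus of $N$. Since $N$ is normal, that image
is an analytic subset of codimension at least two. By Hartogs'
theorem $\eta$ is holomorphic on all of $\Lambda\times\Delta\times B$.
Denote by $\eta_\lambda$ its restriction to
$\{\lambda\}\times\Delta\times B$.

We compute $\eta_0$. Fix $\tau_1\in\Delta\setminus\{0\}$.
By~\eqref{zero}, the fiber of $\Psi$ over $(0,\tau_1,q_0)$ consists
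of one smooth point of $N$. Since $\Psi$ is proper, there are a ball
$\Lambda'$ around $0$ and a ball
$\Omega\subset(\Delta\setminus\{0\})\times B$ around $(\tau_1,q_0)$
such that $N'=\Psi^{-1}(\Lambda'\times\Omega)$ is smooth. Let $\chi$
be a smooth $(0,n+1)$-form with compact support in $\Omega$. For a
dense set of $\lambda\in\Lambda'$, the slice $\{\lambda\}\times\Omega$
is not contained in the branch locus of $\Psi$. For these $\lambda$
the fiber $Z_\lambda\cap N'$ is generically reduced, and the
definition of the trace as a sum over the sheets gives
\[
 \int_\Omega\eta_\lambda\wedge\chi
 =
 \int_{Z_\lambda\cap N'}\Theta\wedge\Psi^*\chi .
\]
Let $\lambda$ tend to zero. All fibers of $f\colon N'\to\Lambda'$
have dimension $n+1$, and the support of the integrand is proper over
$\Lambda'$. Let $\mu\geq 1$ be the multiplicity of the irreducible
fiber $Z_0\cap N'$. By continuity of the fiber integral, together
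with~\eqref{pullback} and~\eqref{zero}, we get
\[
 \int_\Omega\eta_0\wedge\chi
 =
 \mu\int_{Z_0\cap N'}\Theta\wedge\Psi^*\chi
 =
 \mu\int_\Omega\omega\wedge\frac{d\tau}{\tau}\wedge\chi .
\]
Hence $\eta_0=\mu\,\omega\wedge d\tau/\tau$ on $\Omega$, and by the
identity theorem the same holds on $(\Delta\setminus\{0\})\times B$.
As $\omega\neq 0$, the right hand side has a pole along $\tau=0$.
This is a contradiction, because $\eta_0$ is holomorphic on
$\Delta\times B$.
\end{proof}

\section{Blow-ups at very general points}

We recall some standard properties of a Mori dream space $X$;
see~\cite[Chapter~1]{ADHL} and~\cite{HK}. For any Weil divisors
$D_1,\dots,D_k$, the algebra
\begin{equation}\label{multi}
 \bigoplus_{a_1,\dots,a_k\geq 0}H^0(X,a_1D_1+\dots+a_kD_k)
\end{equation}
is finitely generated. If $X$ is smooth, then $H^1(X,\Osh_X)=0$, the
nef cone is rational polyhedral, and every nef divisor is semiample.
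Finally, the Cox ring $\R(X_{r-1})$ is a Veronese subalgebra of
$\R(X_r)$. So if $X_r$ is a Mori dream space, the same is true of
$X_{r-1}$.

\subsection{The obstruction}
The next statement contains Theorem~\ref{A}: take for $D$ the polar
divisor of the form.

\begin{theorem}\label{main}
Let $Y$ be a normal projective variety of dimension $n\geq 2$.
Suppose that there is an effective divisor $D$ which is not big and
satisfies $H^0(Y,K_Y+D)\neq 0$. Let $\sigma\colon X\to Y$ be a
birational morphism from a normal projective variety which contracts
a prime divisor $E$ to a very general point $p$ of $Y$. Then $X$ is
not a Mori dream space.
\end{theorem}

\begin{proof}
Suppose that $X$ is a Mori dream space. Then $\Cl(Y)$, being a
quotient of $\Cl(X)$, is finitely generated. The algebraically
trivial classes form a divisible subgroup, which is therefore zero.
It follows that every class of $\Cl(Y)$ is defined over $\kk$. After
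replacing $D$ by a linearly equivalent effective divisor, we can
choose $D$, $\omega$, $H$ and $t$ over $\kk$ as in
Construction~\ref{cone}. Then $p\in P$.

For $b\geq 0$ consider the homogeneous ideal
\[
 I_b=\bigoplus_{a\geq 0}\{s\in R_a:\ord_E(s/t^a)\geq b\}
\]
of $R$. We have $I_0=R$. Let $D'$ be the sum of the strict transform
of $D$ and of all the $\sigma$-exceptional prime divisors other than
$E$. Viewed as a space of rational functions, the part of degree $a$
of $I_b$ is
\[
 \bigcup_{m\geq 0}H^0(X,\,a\,\sigma^*H+mD'-bE).
\]
Thus $\bigoplus_{b\geq 0}I_b$ is a quotient of the
algebra~\eqref{multi} formed with $\sigma^*H$, $D'$ and $-E$, and so
it is finitely generated. In particular $R$ is finitely generated,
and Construction~\ref{cone} applies. Moreover there is a $b\geq 1$
such that $I=I_b$ satisfies
\[
 I^k=I_{kb}\qquad\text{for all }k\geq 1.
\]

The ideal $\mathfrak p$ of $L_p$ is spanned by the homogeneous
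elements of $R$ which vanish at $p$. Since $E$ has center $p$, we
have $\mathfrak p^b\subset I\subset\mathfrak p$. Hence the zero set
of $I$ is $L_p$.

We now argue as in~\cite{Co}. Let $(A,\mathfrak m)$ be the local ring
of $V$ at $o_p$ and let $G=\bigoplus_{k\geq 0}I^kA/I^{k+1}A$, a ring
of dimension $n+1$. By definition of the ideals, $t$ is a non-zero
divisor on each $R/I_{kb}=R/I^k$, and hence on $G$. Since
$t\in\mathfrak m$, we get
\[
 \dim G/\mathfrak mG\leq\dim G/tG\leq n.
\]
By Noether normalization in degree one and Nakayama's lemma, there
are $f_1,\dots,f_n\in I$ with $I^{k+1}A=(f_1,\dots,f_n)I^kA$ for some
$k$. The zero set of these functions agrees with $L_p$ near $o_p$,
which contradicts Proposition~\ref{stci}.
\end{proof}

\subsection{First consequences}

\begin{corollary}\label{first}
Let $Y$ be smooth and suppose that $X_1$ is a Mori dream space. Then
the following hold.
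\begin{enumerate}
\item The geometric genus of $Y$ is zero. So is that of a general
fiber of any surjective morphism $g\colon Y\to Z$ with connected
fibers to a projective variety of smaller dimension.
\item If $|-K_Y|$ is not empty, then $-K_Y$ is big.
\item If $n=3$, then $K_Y$ is not nef.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If a general fiber has positive geometric genus, then
$g_*\Osh(K_Y)\neq 0$. So $H^0(Y,K_Y+g^*A)\neq 0$ for a sufficiently
ample effective divisor $A$, and $g^*A$ is not big. When $Z$ is a
point we take $D=0$ in Theorem~\ref{main}.

(2) Apply Theorem~\ref{main} to $D\in|-K_Y|$.

(3) If $K_Y$ is nef, then $K_Y\cdot c_2(Y)\geq 0$ by
Miyaoka~\cite{Mi}. Hence $\chi(\Osh_Y)=-K_Y\cdot c_2(Y)/24\leq 0$.
Since $h^1(Y,\Osh_Y)=0$, we get $h^3(Y,\Osh_Y)\geq 1$, contrary
to~(1).
\end{proof}

\begin{corollary}\label{surfaces}
Let $Y$ be a smooth projective surface. If $X_2$ is a Mori dream
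space, then $Y$ is rational.
\end{corollary}

\begin{proof}
The surface $X_1$ is a Mori dream space too. Let $E$ be its
exceptional curve, let $H$ be the pull-back of an ample divisor, and
let $\varepsilon>0$ be the largest number such that $H-\varepsilon E$
is nef. This class is rational, semiample and not ample, so it is
trivial on some irreducible curve $C$. The curve $C$ is not big, it
is different from $E$, and it meets $E$. Theorem~\ref{main} applied
to $X_1$ gives $H^0(X_1,K_{X_1}+C)=0$. As $H^1(X_1,K_{X_1})=0$, the
adjunction sequence shows that $C$ has arithmetic genus zero. So a
rational curve passes through a very general point of $Y$. Thus $Y$
is a uniruled surface of irregularity zero, hence rational.
\end{proof}

\subsection{Curve sections}
In two borderline cases we will need the following proposition. Its
proof is the specialization argument of Nagata~\cite{Na}.

\begin{proposition}\label{nagata}
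Let $Y$ be smooth, let $H$ be an ample divisor and put $d=H^n$.
Suppose that $n-1$ members of $|H|$ meet transversally in a smooth
curve $C$ of positive genus. Then $X_d$ is not a Mori dream space.
\end{proposition}

\begin{proof}
Choose distinct points $q_1,\dots,q_d$ of $C$ such that the degree
zero class $H|_C-\sum q_i$ is not torsion. On the blow-up at these
points put $F=H-\sum E_i$. The strict transform of $C$ is the
transversal intersection of $n-1$ members of $|F|$, and $F$ has
degree zero on it. So $F$ is nef. The conormal bundle of the curve is
$\Osh_C(-F)^{\oplus(n-1)}$. Filtering sections by their order along
the curve, we get
\[
 h^0(mF)
 \leq\sum_{j\geq 0}\binom{j+n-2}{n-2}\,h^0\bigl(C,(m-j)F\bigr)
 =\binom{m+n-2}{n-2}.
\]
By openness of ampleness and by semicontinuity, on $X_d$ the class
$F$ is still nef and satisfies the same bound. Since
$F^{n-1}\cdot E_1=1$, it has numerical dimension at least $n-1$ and
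Iitaka dimension at most $n-2$. Therefore it is not semiample.
\end{proof}

\section{Cox rings}

In this section we compute $\R(X_1)$ and $\R(X_2)$ for complete
intersections. We assume $n\geq 3$, we denote the codimension by
$c\geq 1$, and we put $N=n+c$. We write $H$ for the pull-back of
$\Osh_Y(1)$ and $E_1,E_2$ for the exceptional divisors. For one point
we allow weights, in view of Theorem~\ref{C}.

\begin{construction}\label{one}
Consider a weighted projective space with coordinates $x_0,\dots,x_N$,
where $x_0,\dots,x_n$ have weight one and $x_{n+i}$ has weight $a_i$.
Write $x=(x_1,\dots,x_N)$. Let $Y$ be a smooth complete intersection
in its smooth locus, with $\Pic(Y)=\zz H$. Suppose that the very
general point is $p_1=(1:0:\ldots:0)$ and that the equations of $Y$
are
\begin{equation}\label{eq-one}
 F_i=\sum_{j=a_i}^{d_i}x_0^{d_i-j}\,q_{ij}(x),
 \qquad q_{i,a_i}=x_{n+i},
 \qquad 1\leq i\leq c,
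\end{equation}
where $d_i>a_i$ and $q_{ij}$ has weighted degree $j$. Then
$-K_Y=\iota H$, with
\[
 \iota=n+1-\delta,\qquad\delta=\sum_i(d_i-a_i).
\]
\end{construction}

A smooth complete intersection in $\pp^N$ takes the
form~\eqref{eq-one}, with all $a_i=1$, after a linear change of
coordinates. A double cover $y^2=f$ of such a variety, or of $\pp^n$,
can also be put in this form. Indeed, let $\deg f=2a$ and note that
$f$ does not vanish at the image $(1:0:\ldots:0)$ of $p_1$. Take the
Taylor polynomial of order $a$ of the branch of $\sqrt f$ through
$p_1$, and let $g$ be its homogenization of degree $a$. In the
coordinate $z=2(y-g)$ of weight $a$ the equation becomes
\[
 gz+\tfrac14z^2+(g^2-f)=0,
\]
and its part of lowest weight in the variables other than $x_0$ is
$x_0^az$.

\begin{construction}\label{two}
Let $Y\subset\pp^N$ be a smooth complete intersection with equations
$F_1,\dots,F_c$ of degrees $d_i\geq 2$, so that
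$\delta=\sum(d_i-1)$. Since $Y$ spans $\pp^N$, the tangent hyperplane
of $\{F_1=0\}$ at either of the very general points $p_1,p_2$ does
not contain the other one. So there are coordinates $(x:u:v)$, with
$x=(x_1,\dots,x_{N-1})$, such that $p_1=(0:1:0)$ and $p_2=(0:0:1)$,
and such that these tangent hyperplanes are $v=0$ and $u=0$
respectively. Sorting the monomials by the difference of the
exponents of $u$ and $v$, we write
\begin{equation}\label{eq-two}
 F_i=\sum_{j=b_i}^{d_i-1}
 \Bigl(\alpha_{ij}(x,uv)\,u^{d_i-j}+\beta_{ij}(x,uv)\,v^{d_i-j}\Bigr)
 +\gamma_i(x,uv).
\end{equation}
Here $\alpha_{ij},\beta_{ij},\gamma_i$ are polynomials in $(x,w)$,
homogeneous of degrees $j,j,d_i$ when $w$ has weight two. By the
choice of coordinates we can take $b_1=2$, and $b_i=1$ for $i\geq 2$.
\end{construction}

We can now state the presentations. The proof follows after three
lemmas.

\begin{theorem}\label{cox}
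With the gradings of Table~\ref{degrees}, the following hold.
\begin{enumerate}
\item In Construction~\ref{one}, assume $\iota\geq 1$. Then $\R(X_1)$
has generators $x_0,\dots,x_N$, $e$ and $S_{ij}$ for $a_i\leq j<d_i$,
and defining relations
\[
 e\,S_{ij}=x_0\,S_{i,j-1}+q_{ij}(x),
 \qquad a_i\leq j\leq d_i,
\]
where $1\leq i\leq c$ and $S_{i,a_i-1}=S_{i,d_i}=0$.
\item In Construction~\ref{two}, assume $2\iota\geq n$. Then
$\R(X_2)$ has generators $x_1,\dots,x_{N-1}$, $u,v,e_1,e_2$ and
$S_{ij},T_{ij}$ for $b_i\leq j<d_i$, and defining relations
\begin{align*}
 e_1S_{ij}&=e_2u\,S_{i,j-1}+\alpha_{ij}(x,uv), && b_i\leq j<d_i,\\
 e_2T_{ij}&=e_1v\,T_{i,j-1}+\beta_{ij}(x,uv), && b_i\leq j<d_i,\\
 0&=e_2u\,S_{i,d_i-1}+e_1v\,T_{i,d_i-1}+\gamma_i(x,uv),
\end{align*}
where $1\leq i\leq c$ and $S_{i,b_i-1}=T_{i,b_i-1}=0$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{ll@{\qquad\qquad}ll}
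\toprule
\multicolumn{2}{l}{$\R(X_1)$} &
\multicolumn{2}{l}{$\R(X_2)$, with $F=H-E_1-E_2$}\\
\midrule
$x_0$ & $H$ & $x_1,\dots,x_{N-1}$ & $F$\\
$x_1,\dots,x_n$ & $H-E_1$ & $u$ & $F+E_1-E_2$\\
$x_{n+i}$ & $a_i(H-E_1)$ & $v$ & $F-E_1+E_2$\\
$e$ & $E_1$ & $e_1,\ e_2$ & $E_1,\ E_2$\\
$S_{ij}$ & $jH-(j+1)E_1$ & $S_{ij},\ T_{ij}$ & $jF-E_1,\ jF-E_2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Degrees of the generators}\label{degrees}
\end{table}

\subsection{Preliminary lemmas}
Let $X$ be a smooth projective variety with free finitely generated
Picard group. Its \emph{universal torsor} $\widehat X\to X$ is the
principal torus bundle associated with a basis of $\Pic(X)$, and
$\R(X)=\Osh(\widehat X)$. We use the following standard criterion;
compare~\cite[\S4.1]{ADHL} and~\cite{HLU}.

\begin{lemma}\label{criterion}
Let $\overline X\subset\cc^m$ be a closed subscheme defined by
$m-\dim\widehat X$ equations. Suppose that $\widehat X$ is an open
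subscheme of $\overline X$ whose complement has dimension at most
$\dim\widehat X-2$. Then $\R(X)=\Osh(\overline X)$.
\end{lemma}

\begin{proof}
Every component of $\overline X$ has dimension at least
$\dim\widehat X$, so it meets $\widehat X$. Thus $\overline X$ is an
irreducible complete intersection which is smooth in codimension one.
By Serre's criterion it is normal, and so
$\Osh(\overline X)=\Osh(\widehat X)$.
\end{proof}

\begin{lemma}\label{torsor}
The universal torsors of $X_1$ and $X_2$ are the following.
\begin{enumerate}
\item In Construction~\ref{one}, $\widehat X_1$ is the subscheme
defined by
\[
 \widetilde F_i=\sum_{j=a_i}^{d_i}x_0^{d_i-j}e^{j-a_i}q_{ij}(x)=0,
 \qquad 1\leq i\leq c,
\]
in the complement of $\{x_0=e=0\}\cup\{x=0\}$ in $\cc^{N+2}$.
\item In Construction~\ref{two}, $\widehat X_2$ is the subscheme
defined by
\[
 \widetilde F_i=(e_1e_2)^{-b_i}F_i(e_1e_2x,\ e_2^2u,\ e_1^2v)=0,
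 \qquad 1\leq i\leq c,
\]
in the complement in $\cc^{N+3}$ of
\[
 \{e_1=e_2=0\}\cup\{e_1=u=0\}\cup\{e_2=v=0\}
 \cup\{x=u=0\}\cup\{x=v=0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let the torus act through the grading of
Table~\ref{degrees}. The quotient of the given open subset of affine
space is a weighted blow-up of the ambient space of $Y$ at the given
points. Where the variables $e$, respectively $e_1,e_2$, do not
vanish, the subscheme is smooth, the action is free, and the quotient
is $Y$ minus these points. It remains to look at the exceptional
divisors.

(1) Along $e=0$ we have $x_0\neq 0$ and
$\widetilde F_i\equiv x_0^{d_i-a_i}x_{n+i}$ modulo $e$. By the
implicit function theorem, the equations determine the $x_{n+i}$ as
holomorphic functions of $x_0,\dots,x_n,e$ which vanish for $e=0$. In
particular $(x_1,\dots,x_n)\neq 0$ there. So near $e=0$ the subscheme
is smooth and the action is free. The quotient is the ordinary
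blow-up of $Y$ in the local coordinates $ex_k/x_0$, for
$1\leq k\leq n$.

(2) Along $e_1=0$ we have $e_2u\neq 0$. Modulo $e_1$ and up to units,
the equations are
\[
 uv+Q(x)=0,\qquad\alpha_{21}(x)=\dots=\alpha_{c1}(x)=0,
\]
where $Q$ is a quadratic form. The linear forms
$\alpha_{21},\dots,\alpha_{c1}$ are independent, since together with
$v$ they define the tangent space of $Y$ at $p_1$. So the equations
determine $v$ and $c-1$ of the $x_k$ as functions of the other
variables, and the remaining $n$ of the $x_k$ do not vanish
simultaneously. As in~(1), the quotient is the blow-up of $Y$ at
$p_1$, now in the local coordinates $e_1x_k/(e_2u)$. The case $e_2=0$
is symmetric.

In both cases we have found a principal torus bundle over $X_r$. Its
associated line bundles are generated by $H$ and the $E_i$, which
form a basis of $\Pic(X_r)$.
\end{proof}

\begin{lemma}\label{curves}
Assume $\iota\geq 1$. Then the following hold.
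\begin{enumerate}
\item In Construction~\ref{one}, the common zero set of the $q_{ij}$
in $\cc^N$ has dimension at most $\iota-1$.
\item In Construction~\ref{two}, the common zero set of the
$\alpha_{ij}(x,0)$ and $\gamma_i(x,0)$ in $\cc^{N-1}$ has dimension
at most $\iota-1$.
\item In Construction~\ref{two}, if $2\iota\geq n$, the common zero
set $\Gamma\subset\cc^N$ of the $\alpha_{ij}(x,w)$,
$\beta_{ij}(x,w)$ and $\gamma_i(x,w)$ has dimension at most
$2\iota-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts from~\cite[II.3]{Ko}. Every non-constant
map $\pp^1\to Y$ whose image contains a very general point is free.
The free maps of $H$-degree $k$ form a smooth scheme of dimension
$k\iota+n$, on which evaluation at a point of $\pp^1$ is a smooth
morphism. In particular, the free lines through any given point form
a family of dimension $\iota-2$, if there are any.

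(1) A non-zero solution $x$ has $x_{n+i}=0$ for all $i$.
By~\eqref{eq-one}, the line joining $p_1$ to $(0:x)$ lies in $Y$.
This line is free and determines $x$ up to a scalar.

(2) By~\eqref{eq-two}, a non-zero solution gives a line of $Y$
joining $p_1$ to $(x:0:0)$, and we conclude in the same way.

(3) Let $(x,w)\in\Gamma$ with $w\neq 0$. By~\eqref{eq-two},
\[
 (s_0:s_1)\mapsto(s_0s_1x:s_0^2:ws_1^2)
\]
is a map $\pp^1\to Y$ of degree two. It sends $(1:0)$ to $p_1$ and
$(0:1)$ to $p_2$, and it determines $(x,w)$. Such maps are free and
lie in a very general fiber of the evaluation to $Y\times Y$. So they
form a set of dimension at most $(2\iota+n)-2n$.

Next let $(x,0)\in\Gamma$ with $x\neq 0$. Then $z=(x:0:0)$ is joined
to both $p_1$ and $p_2$ by lines of $Y$, which are free. Consider the
tuples $(z,\ell_1,\ell_2,y_1,y_2)$, where $\ell_1,\ell_2$ are free
lines through $z\in Y$ and $y_k\in\ell_k$. They form a variety of
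dimension at most $n+2(\iota-2)+2$. The fiber over
$(y_1,y_2)=(p_1,p_2)$ has dimension at most $2\iota-n-2$. So these
points of $\Gamma$ form a set of dimension at most $2\iota-n-1$.

The only other point of $\Gamma$ is the origin, and $0\leq 2\iota-n$.
\end{proof}

\subsection{Proof of Theorem~\ref{cox}}
In each case let $\overline X$ be the affine scheme defined by the
given relations. We check the hypotheses of Lemma~\ref{criterion}.

\begin{proof}[Proof of \textup{(1)}]
There are $N+2+\delta$ variables and $\delta+c$ relations, and the
difference is $n+2=\dim\widehat X_1$. Where $e\neq 0$ we can solve
for the $S_{ij}$ in increasing order of $j$, and where $x_0\neq 0$ in
decreasing order. In both cases one relation is left for each $i$.
It is $\widetilde F_i=0$ up to a unit: if we multiply the $j$-th
relation by $x_0^{d_i-j}e^{j-a_i}$ and sum over $j$, all the $S_{ij}$
cancel. By Lemma~\ref{torsor}, $\widehat X_1$ is an open subscheme of
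$\overline X$.

Its complement has two parts. Where $x=0$ and $(x_0,e)\neq 0$, the
$S_{ij}$ are determined, so this part has dimension $2\leq n$. Where
$x_0=e=0$, the relations become $q_{ij}(x)=0$ and the $S_{ij}$ are
arbitrary. By Lemma~\ref{curves}(1) this part has dimension at most
$(\iota-1)+\delta=n$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
There are $\sum(d_i-b_i)=\delta-1$ variables $S_{ij}$, and as many
$T_{ij}$. So we have $N+3+2(\delta-1)$ variables and $2(\delta-1)+c$
relations, and the difference is $n+3=\dim\widehat X_2$.

Where $e_1e_2\neq 0$, the first two groups of relations determine the
$S_{ij}$ and $T_{ij}$. The last relation then becomes
\[
 \sum_{j=b_i}^{d_i-1}
 \Bigl(\alpha_{ij}\Bigl(\frac{e_2u}{e_1}\Bigr)^{d_i-j}
 +\beta_{ij}\Bigl(\frac{e_1v}{e_2}\Bigr)^{d_i-j}\Bigr)+\gamma_i=0,
\]
whose left hand side is $(e_1e_2)^{b_i-d_i}\widetilde F_i$. Where
$e_2u\neq 0$, we solve for the $T_{ij}$ in increasing order of $j$,
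and then for the $S_{ij}$ in decreasing order, starting from the last
relation. The equation which is left is $\widetilde F_i=0$ up to a
unit. The open set $e_1v\neq 0$ is symmetric. By Lemma~\ref{torsor},
$\widehat X_2$ is an open subscheme of the union of these three open
sets.

We have to show that its complement in $\overline X$ has dimension at
most $n+1$. Inside the three open sets the complement is given by
$x=u=0$ or $x=v=0$, and it has dimension at most three. Outside them
there are the following loci.

On the locus $e_1=u=0$, $e_2\neq 0$, the $T_{ij}$ are determined,
while $v$, $e_2$ and the $S_{ij}$ are arbitrary. The remaining
relations are $\alpha_{ij}(x,0)=\gamma_i(x,0)=0$. By
Lemma~\ref{curves}(2) the dimension is at most
\[
 (\iota-1)+2+(\delta-1)=n+1.
\]
The locus $e_2=v=0$, $e_1\neq 0$ is symmetric.

On the locus $e_1=e_2=0$, all the $S_{ij}$ and $T_{ij}$ are
arbitrary, and the relations say that $(x,uv)\in\Gamma$. The fibers
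of $(u,v)\mapsto uv$ are curves. By Lemma~\ref{curves}(3) the
dimension is at most
\[
 (2\iota-n)+1+2(\delta-1)=n+1.\qedhere
\]
\end{proof}

\begin{remark}\label{star}
The point in Theorem~\ref{A} cannot be arbitrary. Let $p$ be a star
point, in the sense of~\cite{HLTU}, of a smooth hypersurface of any
degree $d\geq 2$ and dimension $n\geq 3$. The equation can be written
as $y\,a(x_0,x,y)+b(x)=0$, with $x=(x_1,\dots,x_n)$ and
$p=(1:0:\ldots:0)$. Arguing as above, Lemma~\ref{criterion} applies
to the hypersurface
\[
 y\,a(x_0,ex,e^dy)+b(x)=0
\]
of $\cc^{n+3}$, since the locus $x_0=e=0$ has dimension $n$. So the
blow-up at $p$ is a Mori dream space, even when $d\geq n+2$.
\end{remark}

\section{Classification}

\subsection{Complete intersections}
The presentations of Section~3 give the effective cones of $X_1$ and
$X_2$. We use them to find forms whose polar divisors are not big.

\begin{proof}[Proof of Theorem~\ref{B}]
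(1) If $\iota\geq 1$, apply Theorem~\ref{cox}(1). If $\iota\leq 0$,
then $H^0(Y,K_Y)\neq 0$, so no $X_r$ with $r\geq 1$ is a Mori dream
space. From now on assume $\iota\geq 1$.

(2) If $2\iota\geq n$, apply Theorem~\ref{cox}(2). Suppose that
$2\iota\leq n-1$. By Table~\ref{degrees}, the degree $aH-bE_1$ of
each generator of $\R(X_1)$ satisfies $b\leq 2a$. So the effective
class $H-2E_1$, which is the degree of $S_{11}$, is not big. We have
$K_{X_1}=-\iota H+(n-1)E_1$, and therefore
\[
 K_{X_1}+\iota\,(H-2E_1)=(n-1-2\iota)E_1
\]
is effective. Theorem~\ref{main} applied to $X_1$ shows that $X_2$ is
not a Mori dream space.

(3) It is enough to treat $r=3$, and by~(2) we may assume
$2\iota\geq n$. Put $m=n-1-\iota$, which is positive under either
hypothesis. Then
\[
 K_{X_2}=-\iota F+m(E_1+E_2).
\]
Let $k=1$ if $c\geq 2$, and let $k=2$ if $c=1$. In the second case
$d_1=m+3\geq 4$. Thus $k$ is the least $j$ for which there are
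generators $S_{ij}$ and $T_{ij}$, and the class
\[
 D=(kF-E_1)+(kF-E_2)
\]
is effective. Consider the linear form on $\Pic(X_2)$ with values
$1,k,k$ on $F,E_1,E_2$. It is non-negative on all the degrees in
Table~\ref{degrees} and vanishes on $D$. Hence $D$ is not big.
Finally
\[
 K_{X_2}+mD=(2km-\iota)F
\]
is effective as soon as $(2k+1)\iota\leq 2k(n-1)$. For $k=1$ this is
the first hypothesis. For $k=2$ it is the second one, which follows
from the first. We conclude by Theorem~\ref{main} applied to $X_2$.
\end{proof}

The next corollary includes all hypersurfaces of degree at least
three in dimensions three to six.

\begin{corollary}\label{hyper}
Let $Y\subset\pp^{n+1}$ be a smooth hypersurface of degree $d\geq 3$
and dimension $n\geq 3$. Suppose that $d=3$ or $n\leq 5d-14$, and let
$r\geq 1$. Then $X_r$ is a Mori dream space if and only if
\[
 r=1\ \text{ and }\ d\leq n+1,
 \qquad\text{or}\qquad
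 r=2\ \text{ and }\ 2d\leq n+4.
\]
\end{corollary}

\begin{proof}
Here $\iota=n+2-d$, and $5\iota\leq 4n-4$ is equivalent to
$n\leq 5d-14$. So the statement follows from Theorem~\ref{B}, except
when $d=3$ and $r\geq 3$. That case follows from
Proposition~\ref{nagata}, applied to a smooth plane section.
\end{proof}

\subsection{Threefolds of Picard number one}

\begin{proof}[Proof of Theorem~\ref{C}]
If $Y$ is not Fano, then $K_Y$ is nef, and $X_1$ is not a Mori dream
space by Corollary~\ref{first}(3). Let $Y$ be Fano, with ample
generator $H$ of $\Pic(Y)$. We go through the classification of
Iskovskikh~\cite[\S12.2]{IP}. Write $V_d$ for the threefolds of index
two with $H^3=d$, where $1\leq d\leq 5$. For index one write
$H^3=2g-2$.

On $V_1$, two general members of $|H|$ meet transversally in an
elliptic curve. By Proposition~\ref{nagata}, $X_1$ is not a Mori
dream space.

The quadric, $V_2$, $V_3$, $V_4$ and the threefolds of index one with
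$2\leq g\leq 5$ are complete intersections in projective space, or
double covers of $\pp^3$ or of a quadric. They are covered by
Construction~\ref{one}, so $X_1$ is a Mori dream space by
Theorem~\ref{cox}(1).

In the remaining cases $-K_{X_1}$ is nef and big. This is clear for
$\pp^3$. For $V_5$ we have $-K_{X_1}=2(H-E_1)$, with $H$ very ample
and $(H-E_1)^3=4$. For index one and $g\geq 6$, the divisor
$-K_{X_1}=H-2E_1$ is nef by~\cite[\S4.5]{IP}, and its cube is
$2g-10>0$. So $X_1$ is a Mori dream space
by~\cite[Corollary~1.3.2]{BCHM}.
\end{proof}

\begin{remark}
The condition of Theorem~\ref{A} is necessary but not sufficient, as
$V_1$ and the toric examples of~\cite{GNW,GK} show. We also leave two
questions open. The first is the classification for $r\geq 3$ when
the index is larger than in Theorem~\ref{B}(3). For a quartic of
dimension at least seven, for instance, $X_2$ is a Mori dream space
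and $X_4$ is not, by Proposition~\ref{nagata}, but we have not
decided $X_3$. The second is whether a smooth variety $Y$ must be
rationally connected if $X_1$ is a Mori dream space.
Theorems~\ref{B} and~\ref{C} prove this for complete intersections of
dimension at least three and for threefolds of Picard number one.
For surfaces, Corollary~\ref{surfaces} proves it with $X_2$ in place
of $X_1$.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[ADHL]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface,
\emph{Cox rings}, Cambridge Stud. Adv. Math. 144,
Cambridge University Press, 2015.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Ca]{Ca}
A.-M.~Castravet, \emph{Mori dream spaces and blow-ups},
arXiv:1701.04738.

\bibitem[CT]{CT}
A.-M.~Castravet and J.~Tevelev,
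\emph{Hilbert's 14th problem and Cox rings},
Compos. Math. 142 (2006), 1479--1498.

\bibitem[Co]{Co}
R.~C.~Cowsik, \emph{Symbolic powers and number of defining equations},
in: Algebra and its applications (New Delhi, 1981), Lecture Notes in
Pure and Appl. Math. 91, Dekker, 1984, 13--14.

\bibitem[GK]{GK}
J.~L.~Gonz\'alez and K.~Karu,
\emph{Some non-finitely generated Cox rings},
Compos. Math. 152 (2016), 984--996.

\bibitem[GNW]{GNW}
S.~Goto, K.~Nishida and K.~Watanabe,
\emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves
and counterexamples to Cowsik's question},
Proc. Amer. Math. Soc. 120 (1994), 383--392.

\bibitem[HLTU]{HLTU}
J.~Hausen, A.~Laface, A.~L.~Tironi and L.~Ugaglia,
\emph{On cubic elliptic varieties}, arXiv:1305.3340.

\bibitem[HLU]{HLU}
C.~Herrera, A.~Laface and L.~Ugaglia,
\emph{The Cox ring of an embedded variety}, arXiv:2411.17370.

\bibitem[HK]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT},
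Michigan Math. J. 48 (2000), 331--348.

\bibitem[IP]{IP}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties},
Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Ki]{Ki}
J.~R.~King, \emph{The currents defined by analytic varieties},
Acta Math. 127 (1971), 185--220.

\bibitem[Ko]{Ko}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[MR]{MR}
A.~Massarenti and R.~Rischter,
\emph{Spherical blow-ups of Grassmannians and Mori dream spaces},
arXiv:1705.04972.

\bibitem[Max]{Max}
\emph{Maximal multipoint Seshadri constants and non-polyhedral nef
cones}, preprint, arXiv:2612.07738.

\bibitem[Mi]{Mi}
Y.~Miyaoka,
\emph{The Chern classes and Kodaira dimension of a minimal variety},
in: Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10,
North-Holland, 1987, 449--476.

\bibitem[Muk]{Muk}
S.~Mukai, \emph{Geometric realization of $T$-shaped root systems and
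counterexamples to Hilbert's fourteenth problem}, in: Algebraic
transformation groups and algebraic varieties, Encyclopaedia Math.
Sci. 132, Springer, 2004, 123--129.

\bibitem[Mum]{Mum}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem[Na]{Na}
M.~Nagata, \emph{On the 14-th problem of Hilbert},
Amer. J. Math. 81 (1959), 766--772.

\bibitem[Ot]{Ot}
J.~C.~Ottem, \emph{Birational geometry of hypersurfaces in products
of projective spaces}, Math. Z. 280 (2015), 135--148.

\bibitem[Pu]{Pu}
A.~V.~Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces},
Invent. Math. 134 (1998), 401--426.

\bibitem[Re]{Re}
D.~Rees, \emph{On a problem of Zariski},
Illinois J. Math. 2 (1958), 145--149.

\bibitem[St]{St}
W.~Stoll, \emph{The continuity of the fiber integral},
Math. Z. 95 (1967), 87--138.

\bibitem[Xu]{Xu}
F.~Xu, \emph{On the cone conjecture and boundedness of rationally
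connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
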